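\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Nonnegative temperatures]{Nonnegative temperatures in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subsetneq\C$ be a simply connected domain, with no restriction on its size or its boundary. We find all nonnegative solutions of the heat equation in $\Omega\times(0,T)$. Apart from their initial data, they are generated by those prime ends for which an explicit integral, involving the hyperbolic distance to a quasi-geodesic ray, converges. We then decide when Widder's uniqueness theorem holds, for domains with locally connected boundary and for all domains starlike at infinity. In the second case the answer is Euclidean: uniqueness fails exactly when $\Omega$ has an infinitely deep channel of finite area.
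\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

A {\sl temperature} in a domain $\Omega\subset\C$ is a solution of $\partial_tu=\Delta u$ on $\Omega\times(0,T)$, where $0<T\le\infty$. A nonnegative temperature $u\not\equiv0$ is {\sl minimal} if every temperature between $0$ and $u$ is a multiple of $u$. All nonnegative temperatures are superpositions of minimal ones.

The subject goes back to D. V. Widder \cite{W1,W2}. He described the nonnegative temperatures on a line and on a half-line, and found that they are determined by their initial and boundary values without any growth condition. The problem of doing the same in other domains has been studied ever since (see, {\sl e.g.}, \cite{Ar,Ke,IM,Mu2,MM}). For Laplace's equation in a simply connected domain, the theorems of Riemann and Herglotz give the answer at once: there is one minimal function for each prime end. The heat equation is not conformally invariant, and to our knowledge the following question has remained open.

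\smallskip

{\sl Let $\Omega\subsetneq\C$ be simply connected. What are the nonnegative temperatures in $\Omega$? In particular, which shapes allow heat to come in from infinity?}

\smallskip

We write $k$ for the hyperbolic distance of $\Omega$, normalized by $k_\D(0,\tanh s)=s$, and $\delta(z)$ for the Euclidean distance from $z$ to $\partial\Omega$. Let $p_t(z,w)$ be the Dirichlet heat kernel, set equal to $0$ for $t\le0$, and let $(P_t)$ be its semigroup. Fix a Riemann map $f:\D\to\Omega$ and put $z_0:=f(0)$. Each $\zeta\in\partial\D$ determines a geodesic ray and a minimal harmonic function,
\[
\gamma_\zeta(s):=f(\zeta\tanh s)\quad(s\ge0),\qquad K_\zeta(f(z)):=\frac{1-|z|^2}{|\zeta-z|^2}.
\]
The candidate for an instantaneous source of heat at $\zeta$ is
\[
q_\zeta(z,t):=-\partial_tP_tK_\zeta(z)\quad(t>0),\qquad q_\zeta(z,t):=0\quad(t\le0).
\]
In a disc every $q_\zeta$ is positive for $t>0$. In a half-plane the one attached to $\infty$ vanishes identically. To tell the two behaviors apart in general, for a curve $\sigma\subset\Omega$ we define
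\[
I(\sigma):=\int_\Omega \frac{e^{-4k(z,\sigma)}}{1+\delta(z)^2}\,dA(z),
\]
where $dA$ is area measure, and we set $E:=\{\zeta\in\partial\D: I(\gamma_\zeta)<\infty\}$. Our first result answers the first half of the question.

\begin{theorem}\label{main1}
Let $\Omega\subsetneq\C$ be a simply connected domain. The minimal temperatures on $\Omega\times(0,T)$ are exactly the positive multiples of
\[
p_t(z,y),\quad y\in\Omega,\qquad\text{and}\qquad q_\zeta(z,t-r),\quad(\zeta,r)\in E\times[0,T).
\]
For every nonnegative temperature $u$ there are unique Borel measures $\mu$ and $\nu$ such that
\begin{equation}\label{eq:rep}
u(z,t)=\int_\Omega p_t(z,y)\,d\mu(y)+\int_{E\times[0,T)}q_\zeta(z,t-r)\,d\nu(\zeta,r).
\end{equation}
\end{theorem}

Geodesics can rarely be computed. To get around this we use the idea by which Bracci, Contreras, D\'iaz-Madrigal, Gaussier and Zimmer \cite{BCDGZ} determined the type of convergence of orbits of holomorphic semigroups. One shows that the curve running halfway between two walls of the domain is a quasi-geodesic, and then uses Gromov's shadowing lemma to measure distances from this curve instead of from the geodesic. The error is an {\sl additive} constant, so it does not affect the convergence of $I$.

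We say that $\Omega$ has the {\sl uniqueness property} if $0$ is the only nonnegative temperature which extends continuously by zero to $\Omega\times\{0\}$ and to $\partial\Omega\times[0,T)$. Here $\partial\Omega$ is the boundary in $\C$, and nothing is required at $\infty$.

Recall that $\Omega$ is {\sl starlike at infinity} if $\Omega+it\subset\Omega$ for all $t\ge0$. In such a domain, a {\sl channel} is a decreasing family $(J_t)_{t\ge t_0}$ of nonempty intervals, each $J_t$ being a component of $\{x\in\R:x-it\in\Omega\}$. Its {\sl area} is $\int_{t_0}^\infty|J_t|\,dt$. The remaining main results are the following.

\begin{theorem}\label{main2}
Let $\Omega\subsetneq\C$ be a simply connected domain. For $\zeta\in\partial\D$ these conditions are equivalent:
\begin{enumerate}
\item $I(\sigma)<\infty$ for one, or equivalently every, quasi-geodesic ray $\sigma$ ending at $\zeta$;
\item $q_\zeta\not\equiv0$;
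\item Brownian motion conditioned to leave $\Omega$ at $\zeta$ has almost surely finite lifetime, that is, $P_tK_\zeta\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
Let $\Omega\subsetneq\C$ be a simply connected domain.
\begin{enumerate}
\item If the boundary of $\Omega$ in the Riemann sphere is locally connected, then $\Omega$ has the uniqueness property if and only if $I(\gamma_\zeta)=\infty$ for every ray $\gamma_\zeta$ which tends to $\infty$.
\item If $\Omega$ is starlike at infinity, then $\Omega$ has the uniqueness property if and only if it has no channel of finite area.
\end{enumerate}
\end{theorem}

Representations like \eqref{eq:rep} were obtained by Kemper \cite{Ke} for bounded Lipschitz domains and by Murata \cite{Mu2} under intrinsic ultracontractivity. M\'endez-Hern\'andez and Murata \cite{MM} weakened the hypothesis to the requirement that $1$ be a semismall perturbation of $-\Delta$, which covers planar domains of finite area. These hypotheses are global, and they force $E=\partial\D$. Uniqueness criteria, sharp for regular horn-shaped domains, are due to Murata \cite{Mu1} and Ishige \cite{Is}; see also \cite{IM}, and \cite{BS} for minimal temperatures in tubes. Those works treat higher dimensions as well. For simply connected planar domains, Theorem \ref{main1} removes all hypotheses and tests each prime end separately.

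Without its denominator, $I$ is the integral that Ba\~nuelos and Carroll \cite{BC} related to the {\sl expected} lifetime of conditioned Brownian motion. Areas swept out by horizontal crosscuts appear in related work of Xu \cite{Xu} and of Ba\~nuelos and Davis \cite{BD}. The main difficulty here is of another kind: a minimal temperature is not known in advance to be controlled by any harmonic function. We prove that it is in Theorem \ref{thm:limit}.

Section \ref{sec:ex} contains examples, one of which shows that a linear map arbitrarily close to the identity can destroy the uniqueness property. Section \ref{sec:prel} collects background. In Section \ref{sec:heat} we follow the heat kernel along a geodesic ray, and in Section \ref{sec:qg} we construct quasi-geodesics in channels. The theorems are proved in Section \ref{sec:proof}.

\section{Examples}\label{sec:ex}

\begin{example}
Let $g:\R\to(0,\infty)$ be continuous and nondecreasing, and let $\Omega_1:=\{x+iy:|x|<g(y)\}$. By Theorem \ref{main3}, $\Omega_1$ has the uniqueness property if and only if $\int_{-\infty}^0g=\infty$. No further regularity of $g$ is needed.
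\end{example}

\begin{example}
Let $0<L_1<L_2<\cdots$ tend to $\infty$. Obtain $\Omega_2$ from the strip $\{0<\Re z<1\}$ by removing the half-lines $\{\Re z=j2^{-n},\ \Im z\le-L_n\}$, with $j$ odd and $n\ge1$. There are uncountably many channels, and the part of $\Omega_2$ below any horizontal crosscut has infinite area. Each channel has width $2^{-n}$ between the depths $L_n$ and $L_{n+1}$. Hence the uniqueness property holds if and only if $\sum2^{-n}L_n=\infty$.
\end{example}

\begin{example}
For $j\ge1$ and $x\ge0$ put
\[
r_j:=\tfrac1{10}j^{-3/4},\quad\psi(x):=-\operatorname{dist}(x,2\mathbb Z),\quad
\omega(x):=\max\Big\{\tfrac1{10}(1+x)^{-2},\ \sup_j(r_j-|x-2j|)\Big\}.
\]
Let $\Omega_3$ be the union of the corridor $\{x>0,\ \psi(x)-\omega(x)<y<\psi(x)\}$, the rooms $\{|z-2j|<\frac12,\ y>\psi(x)\}$ and the doors $\{|x-2j|<r_j/2,\ y=\psi(x)\}$. Let $\Omega$ be its image under $x+iy\mapsto x+i\lambda y$, where $\lambda>0$. We claim that {\sl $\Omega$ has the uniqueness property if and only if $\lambda\ge1$.} We use \eqref{eq:koebe} and \eqref{eq:green} below, and let constants depend on $\lambda$.

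The boundary is locally connected, and the only prime end at $\infty$ is the end of the midline $\sigma(x):=x+i\lambda(\psi(x)-\omega(x)/2)$, $x\ge1$. The corridor contains a disc of radius $c\,\omega(x)$ about $\sigma(x)$. Thus $\sigma|_{[a,b]}$ has hyperbolic length at most $C\int_a^bdx/\omega$, and $\sigma$ has positive hyperbolic distance from the union of the rooms.

Let $\Lambda$ be a primitive of the function equal to $0$ under the doors and to $1/\omega$ elsewhere. Define a function on $\Omega$ as $\Lambda(\Re z)$ in the corridor and as $\Lambda(2j)$ in the $j$-th room and door. It is locally Lipschitz with gradient at most $\lambda/\delta$, so $\Lambda(b)-\Lambda(a)\le4\lambda k(\sigma(a),\sigma(b))$. A door contributes at most $2$ to $\int dx/\omega$, and the interval between two doors at least $2$. Therefore $\int_a^bdx/\omega\le2(\Lambda(b)-\Lambda(a))+2$, and $\sigma$ is a quasi-geodesic.

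The $j$-th room is a truncated sector with vertex $2j$ and opening $\alpha=\pi+2\arctan\lambda$. A Green function with pole on $\sigma$ is at most $C$ in the room, hence at most $C$ times the harmonic measure of the door. This gives, in the room,
\[
e^{-2k(z,\sigma)}\le C\,(r_j/|z-2j|)^{\pi/\alpha}.
\]
The reverse inequality holds in the middle third of the sector for $r_j\le|z-2j|\le c$. Indeed $k(2j+ir_j,\sigma(2j))\le C$, and $k$ is at most the hyperbolic distance of the room. The corridor has finite area, $\delta$ is bounded and $2\pi/\alpha<2$. So $I(\sigma)<\infty$ if and only if $\sum r_j^{2\pi/\alpha}<\infty$, that is, $\alpha<3\pi/2$. The claim follows from Theorem \ref{main3}.
\end{example}

\section{Preliminaries on hyperbolic geometry and temperatures}\label{sec:prel}

From now on $\Omega\subsetneq\C$ is simply connected. Unless otherwise stated, $c$ and $C$ are positive absolute constants, and $\asymp$ means comparability with such constants.

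\subsection{The hyperbolic distance}
By Koebe's theorem, the density $\kappa$ of the hyperbolic metric satisfies
\begin{equation}\label{eq:koebe}
\frac1{4\delta}\le\kappa\le\frac1\delta,\qquad\text{whence}\qquad\Big|\log\frac{\delta(z)}{\delta(w)}\Big|\le4k(z,w).
\end{equation}
The Green function is $G=\int_0^\infty p_t\,dt=\frac1{2\pi}\log\coth k$. Thus
\begin{equation}\label{eq:green}
G\ge ce^{-2k}\ \text{ everywhere},\qquad G\le Ce^{-2k}\ \text{ where }k\ge1.
\end{equation}
The Gehring--Hayman theorem \cite[Theorem 4.20]{Po} says that the Euclidean length of a geodesic segment is at most $C$ times that of any curve in $\Omega$ with the same endpoints. Ancona's Hardy inequality \cite{An1} says that $\int\varphi^2\delta^{-2}\le16\int|\nabla\varphi|^2$ for $\varphi\in C_c^\infty(\Omega)$. In terms of the Green operator it reads
\begin{equation}\label{eq:hardy}
\|\delta^{-1}G\varphi\|_2\le16\|\delta\varphi\|_2.
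\end{equation}

\subsection{Quasi-geodesics}
A curve $\sigma:[a,\infty)\to\Omega$ of infinite hyperbolic length is a {\sl quasi-geodesic ray} if there are $A,B$ such that each subarc $\sigma|_{[s,t]}$ has hyperbolic length at most $Ak(\sigma(s),\sigma(t))+B$. By the shadowing lemma \cite[Chapitre 3]{CDP}, $f^{-1}\circ\sigma$ then tends to a point $\zeta\in\partial\D$, and the hyperbolic Hausdorff distance between $\sigma$ and $\gamma_\zeta$ is finite. We say that $\sigma$ {\sl ends at} $\zeta$. In particular,
\begin{equation}\label{eq:shadow}
I(\sigma)<\infty\iff\zeta\in E.
\end{equation}

\subsection{Coordinates along a ray}\label{sub:coord}
Fix $\zeta$. The map $\xi\mapsto f(\zeta\tanh\xi)$ sends the strip $\{|\Im\xi|<\pi/4\}$ onto $\Omega$. Write its inverse as $s(z)+i\theta(z)$, and put $\gamma:=\gamma_\zeta$ and $w_j:=\gamma(j)$. Since $1-|\tanh\xi|^2=\cos(2\Im\xi)/|\cosh\xi|^2$, we have
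\begin{equation}\label{eq:strip}
e^{-2k(z,\gamma(r))}\asymp e^{-2|s(z)-r|}\cos2\theta(z),\qquad K_\zeta(z)=e^{2s(z)}\cos2\theta(z).
\end{equation}
Also $k(z,\gamma(r))\ge|s(z)-r|$. Define
\[
V:=\frac1{1+\delta^2},\qquad m(w):=\int_\Omega e^{-4k(w,z)}V(z)\,dA(z).
\]
As $V\le16\kappa^2$, the function $m$ is bounded. By \eqref{eq:green}, together with \eqref{eq:koebe} near the pole, and by \eqref{eq:strip},
\begin{equation}\label{eq:m}
m(w)\asymp\int_\Omega G(w,\cdot)^2V\,dA,\qquad I(\gamma_\zeta)\asymp\sum_{j\ge0}m(w_j).
\end{equation}
Moreover $m(w)\ge c\min\{1,\delta(w)^2\}$. Hence
\begin{equation}\label{eq:thin}
\zeta\in E\quad\Longrightarrow\quad\lim_{s\to\infty}\delta(\gamma_\zeta(s))=0.
\end{equation}

\subsection{Temperatures}
Brownian motion has generator $\Delta$ and is killed on leaving $\Omega$. A nonnegative temperature satisfies $P_{t-r}u(\cdot,r)\le u(\cdot,t)$. If it is positive at one point, it is positive everywhere at all later times. We use the parabolic Harnack inequality and the parabolic Martin representation (\cite[Part 1, Chapter XIX]{Do}; see also \cite{Mu2}), the latter in the following form.

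\begin{theorem}\label{thm:martin}
\begin{enumerate}
\item Every minimal temperature is a locally uniform limit of functions $c_np_{t-t_n}(z,y_n)$, where $c_n>0$ and $(y_n,t_n)$ leaves every compact subset of $\Omega\times(0,T)$.
\item Let $(u_\xi)$ be a Borel family of minimal temperatures, indexed by a standard Borel space and containing exactly one multiple of each minimal temperature. Then every nonnegative temperature equals $\int u_\xi\,d\nu(\xi)$ for a unique measure $\nu$.
\end{enumerate}
\end{theorem}

In \cite{Do} the kernels are normalized by a reference measure for which the given temperature is integrable. Statement (2) results from undoing this normalization.

\section{The heat kernel along a geodesic ray}\label{sec:heat}

In this section $\zeta\in\partial\D$ is fixed, and we keep the notation of Subsection \ref{sub:coord}. Our goal is the following result.

\begin{theorem}\label{thm:limit}
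Let $u\not\equiv0$ be a locally uniform limit on $\Omega\times(-\infty,T)$ of functions $c_np_{t-t_n}(z,y_n)$, where $c_n>0$, $t_n\ge0$ and $f^{-1}(y_n)\to\zeta$. Then $\zeta\in E$, and for each $t<T$ there is $C_t$ such that $\int_0^tu(\cdot,r)\,dr\le C_tK_\zeta$.
\end{theorem}

We work with the kernels
\[
H_t:=\int_0^tp_r\,dr,\qquad R:=\int_0^\infty e^{-t}p_t\,dt=\int_0^\infty e^{-t}H_t\,dt.
\]
Both are at most $G$. The function $H_t(\cdot,y)$ is subharmonic off $y$, because its Laplacian there is $p_t(\cdot,y)$.

\subsection{Passing by a point of the ray}
We say that $x,y\in\Omega$ are {\sl apart as seen from} $w$ if $|\varphi(x)-\varphi(y)|\ge a_0$, where $\varphi:\Omega\to\D$ is conformal and $\varphi(w)=0$. The absolute constant $a_0\in(0,1/2]$ is chosen, by compactness, so small that this holds whenever
\begin{equation}\label{eq:apart}
w=\gamma(r)\text{ and some unit interval in }[r-3,r+3]\text{ lies between }s(x)\text{ and }s(y).
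\end{equation}

\begin{lemma}\label{lem:hit}
There is an absolute constant $M\ge1$ with the following property. Let the curve $\Gamma\subset\Omega$ join two points which are apart as seen from $w$. Then $\Gamma$ meets the disc $B(w,M\delta(w))$. Moreover, with probability at least $c$, Brownian motion from $w$ hits $\Gamma$ no later than time
\[
\ep(w):=M\delta(w)^2.
\]
\end{lemma}

\begin{proof}
A continuum of diameter $d$ in $\D$ has harmonic measure at least $cd$ at the origin \cite{FRW}. So $\Gamma$ is hit with probability at least $ca_0$. By Beurling's projection theorem, the probability of leaving $B(w,L\delta(w))$ alive is at most $CL^{-1/2}$. The probability of staying in this disc until time $M\delta(w)^2$ is at most $L^2/(4M)$. Choose $L$, and then $M\ge L$, so that each of these is below $ca_0/4$.
\end{proof}

The next proof uses a curve inside a superlevel set, a classical device in planar potential theory.

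\begin{lemma}\label{lem:carl}
\begin{enumerate}
\item If $x,y$ are apart as seen from $w$, then $H_t(x,y)\le CH_{t+\ep(w)}(w,y)$.
\item Let $w=\gamma(r)$. Suppose that $s(x)\le r-3$ and $s(y)\ge r-1$, or that $s(x)\ge r+3$ and $s(y)\le r+1$. Then
\[
H_t(x,y)\le Ce^{-2k(x,w)}H_{t+\ep(w)}(w,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<h<H_t(x,y)$. The component of $\{H_t(\cdot,y)>h\}$ containing $x$ is relatively compact in $\Omega$, since $H_t\le G$. By the maximum principle it contains $y$. Join $x$ to $y$ by a curve in it. The strong Markov property at the hitting time of this curve and Lemma \ref{lem:hit} give $H_{t+\ep(w)}(w,y)\ge ch$.

(2) The two cases are symmetric, so consider the first. By (1) and \eqref{eq:apart}, $H_t(\cdot,y)\le CH_{t+\ep(w)}(w,y)$ on $\{s=r-2\}$. In the half-strip $\{s<r-2\}$ the function $H_t(\cdot,y)$ is subharmonic and tends to $0$ on the rest of the boundary. The harmonic measure of $\{s=r-2\}$ at $x$ is at most $Ce^{2(s(x)-r)}\cos2\theta(x)$. Now use \eqref{eq:strip}.
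\end{proof}

We deduce a parabolic counterpart of Ancona's inequality for Green functions \cite{An2}. The symbol $*$ denotes convolution in time.

\begin{lemma}\label{lem:gate}
If $w=\gamma(r)$, $s(x)\le r-3$ and $s(y)\ge r+3$, then
\[
\int_0^tH_\tau(x,y)\,d\tau\le C\,\big(H(x,w)*H(w,y)\big)(t+2\ep(w)).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a fixed smooth function of $s-r$, equal to $1$ for $s\le r-1$ and to $0$ for $s\ge r+1$. The function $\chi H_\tau(\cdot,y)$ has zero initial values, and
\[
(\partial_\tau-\Delta)(\chi H_\tau(\cdot,y))=-2\nabla\chi\cdot\nabla H_\tau(\cdot,y)-H_\tau(\cdot,y)\Delta\chi=:\Phi_\tau.
\]
The integral $\int|\Phi_\tau|\,dA$ is conformally invariant, so we estimate it in the strip. In the rectangle $S:=\{|s-r|\le2\}$, the function $H_\tau(\cdot,y)$ is subharmonic and tends to $0$ on the horizontal sides. Apply Caccioppoli's inequality to $(H_\tau(\cdot,y)-h)_+$ and let $h\downarrow0$. Together with Lemma \ref{lem:carl}(1), this gives
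\[
\int|\Phi_\tau|\,dA\le C\sup_SH_\tau(\cdot,y)\le CH_{\tau+\ep(w)}(w,y).
\]
Next apply Duhamel's formula in $f(\rho\D)$, integrate in time and let $\rho\uparrow1$. The boundary term is controlled by $G(\cdot,y)$ and disappears. We obtain
\[
\int_0^tH_\tau(x,y)\,d\tau\le\int_0^t\!\!\int_SH_{t-\tau}(x,z)|\Phi_\tau(z)|\,dA(z)\,d\tau.
\]
Finally, $H_{t-\tau}(x,z)\le CH_{t-\tau+\ep(w)}(x,w)$ for $z\in S$, again by Lemma \ref{lem:carl}(1).
\end{proof}

For lower bounds, let $B_w$ be the closed disc of center $w$ and radius $\delta(w)/2$. Given $\eta>0$, let $v_w(z)$ be the probability that Brownian motion from $z$ hits $B_w$ by time $2\eta$.

\begin{lemma}\label{lem:lower}
Let $\ep(w)\le\eta$. Then $H_{2\eta}(w,z)\le Cv_w(z)$ for $z\notin B_w$. Moreover,
\[
W(z,t+3\eta)\ge c\,v_w(z)W(w,t)\qquad(z\in\Omega,\ t+3\eta<T)
\]
if $W$ is a nonnegative temperature on $\Omega\times(-\infty,T)$ which is nondecreasing in $t$, or if $W(z,t)=H_t(x,z)$ with $|x-w|\ge\delta(w)$.
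\end{lemma}

\begin{proof}
On $\partial B_w$ we have $G(w,\cdot)\le C$. On $B_w$, Harnack's inequality and monotonicity in time give $W(\cdot,t+\eta)\ge cW(w,t)$. Both claims follow from the strong Markov property at the hitting time of $B_w$.
\end{proof}

\subsection{The quantity $m$ and the resolvent}

\begin{lemma}\label{lem:res}
If $\delta(w)\le1$ and $\eta>0$, then
\[
c\int_\Omega G(w,\cdot)R(w,\cdot)\,dA\le m(w)\le\frac{C}{(1-e^{-\eta})^2}\int_\Omega H_\eta(w,\cdot)^2\,dA.
\]
\end{lemma}

\begin{proof}
Put $g:=G(w,\cdot)$ and $\varrho:=R(w,\cdot)$. Then $\varrho\in L^2$, and $\Delta\varrho=\varrho$ off $w$. The function $\chi:=(\delta-2)_+$ is $1$-Lipschitz and vanishes near $w$. Testing the equation with $\chi^2\varrho$, first in the domains $f(\rho\D)$, gives $\int\chi^2\varrho^2\le\int\varrho^2$. Where $\delta\ge4$ we have $\chi^2-1\ge(1+\delta^2)/6$. Hence
\[
\int\frac{\varrho^2}{V}\le C\int_{\{\delta<4\}}\varrho^2\le C\min\Big\{\int\varrho^2,\int g^2V\Big\}.
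\]
The first claim follows from the Cauchy--Schwarz inequality and \eqref{eq:m}.

For the second, the resolvent identity $g=\varrho+G\varrho$ and \eqref{eq:hardy} give
\[
\|g\sqrt V\|_2\le\|\varrho\|_2+16\|\delta\varrho\|_2\le C\|\varrho\|_2.
\]
It remains to note that $\varrho\le\sum_{n\ge0}e^{-n\eta}P_{n\eta}H_\eta(w,\cdot)$.
\end{proof}

\begin{proposition}\label{prop:fast}
Let $\zeta\in E$ and $\eta>0$. There is $i$ such that $H_\eta(w_i,w_l)\ge\frac12G(w_i,w_l)$ for all $l\ge i+3$.
\end{proposition}

\begin{proof}
By \eqref{eq:thin} we may assume that $\delta(w_j)\le1$ for $j\ge i$. To each $z\in\Omega$ assign an index: $j:=l$ if $s(z)\ge l-2$, and $j:=\max\{i,\lfloor s(z)\rfloor\}$ otherwise. Then
\[
G(w_i,z)\le Ce^{-2(j-i)}G(w_j,z),\qquad R(z,w_l)\le Ce^{-2(l-j)}R(z,w_j).
\]
The first inequality is trivial for $j=i$, and otherwise follows from \eqref{eq:green} and \eqref{eq:strip}. The second is trivial for $j=l$, and otherwise follows by integrating Lemma \ref{lem:carl}(2) against $e^{-t}dt$. By Lemma \ref{lem:res},
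\[
(G-R)(w_i,w_l)=\int G(w_i,z)R(z,w_l)\,dA(z)\le C\,G(w_i,w_l)\sum_{j\ge i}m(w_j).
\]
The last sum tends to $0$ as $i\to\infty$, and $G-H_\eta\le(G-R)/(1-e^{-\eta})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Put
\[
U_n(z,t):=c_nH_{t-t_n}(z,y_n),\qquad U(z,t):=\int_0^tu(z,r)\,dr.
\]
Then $U_n\to U$ locally uniformly. The limit $U$ is a temperature, is nondecreasing in $t$, and vanishes for $t\le0$. Note that $s(y_n)\to\infty$.

\subsubsection{Step 1: $\inf_\gamma\delta=0$}
Suppose not. We show that $U$ has at most Gaussian growth in the inner metric, and then use a weighted energy argument of the kind found in \cite{Ar,IM}.

Let $t_*$ be the largest time with $U(\cdot,t_*)\equiv0$. Choose $\eta>0$ with $t_*+3\eta<T$, and $\delta_0>0$ with $\delta_0<\inf_\gamma\delta$ and $M\delta_0^2\le\eta$. Let $\Omega_0$ be the component of $\{\delta>\delta_0\}$ containing $\gamma$. Let $d(z)$ be the infimum of the Euclidean lengths of the curves in $\Omega$ from $z_0$ to $z$. The geodesics $[z_0,y_n]$ converge locally to $\gamma$, which has infinite Euclidean length. So $d(y_n)\to\infty$ by the Gehring--Hayman theorem.

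We claim that there is $C_1$ such that, for every $L\ge1$ and all sufficiently large $n$,
\begin{equation}\label{eq:gauss}
U_n(x,t_*+\eta)\le e^{C_1L^2}\quad\text{whenever }d(x)\le L.
\end{equation}

Let first $w\in\Omega_0$. We have $\delta\ge c\delta_0$ on the geodesic $[z_0,w]$. If $k(z_0,w)\le1$, this follows from \eqref{eq:koebe}. Otherwise $z_0$ and $w$ are apart as seen from each point of the geodesic, and we apply Lemma \ref{lem:hit} to a curve joining them in $\Omega_0$. The geodesic has Euclidean length at most $Cd(w)$. Iterating Harnack's inequality along it, with $O(1+d(w)^2)$ equal time steps, gives
\begin{equation}\label{eq:chain}
U_n(w,t_*+2\eta)\le e^{C_2(1+d(w)^2)}U_n(z_0,t_*+3\eta).
\end{equation}
Here $C_2$ depends only on $\eta$ and $\delta_0$, and $n$ is large in terms of an upper bound for $d(w)$. By continuity \eqref{eq:chain} extends to $\overline{\Omega_0}$. Its last factor is bounded in $n$.

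Let now $x\notin\Omega_0$ and $d(x)\le L$. Let $x'$ be the point of $\gamma$ hyperbolically nearest to $x$, and let $w$ be the first point of $[x,x']$ in $\overline{\Omega_0}$. Then $\delta(w)=\delta_0$. Either $x'=z_0$, or the triangle $z_0x'x$ has a right angle at $x'$. In both cases $w$ lies within hyperbolic distance $C$ of $[z_0,x]$. Hence $d(w)\le C(L+\delta_0)$, by the Gehring--Hayman theorem and \eqref{eq:koebe}. In particular $w$ ranges in a compact subset of $\Omega$ determined by $L$.

The triangle with vertices $w$, $x'$ and the ideal point $\zeta$ has angle at least $\pi/2$ at $x'$, hence at most $\pi/2$ at $w$. So $|\varphi(x)-\varphi(\zeta)|\ge1$, where $\varphi:\Omega\to\D$ is conformal, is extended to prime ends, and vanishes at $w$. Thus $x$ and $y_n$ are apart as seen from $w$ for large $n$, uniformly in $x$. Lemma \ref{lem:carl}(1) gives $U_n(x,t_*+\eta)\le CU_n(w,t_*+2\eta)$, and \eqref{eq:gauss} follows from \eqref{eq:chain}.

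Take $0<\beta\le\eta$. For $t_*\le t\le t_*+\beta$ put
\[
\chi:=\min\{1,(L-d)_+\},\qquad\phi:=-\frac{d^2}{4(t_*+2\beta-t)},
\]
so that $\partial_t\phi+|\nabla\phi|^2\le0$. For $h>0$, the function $W:=(U_n-h)_+$ is supported in a compact subset of $\Omega$ and is a subsolution off $y_n$. For large $n$, integration by parts gives
\[
\frac d{dt}\int W^2\chi^2e^\phi\,dA\le4\int W^2|\nabla\chi|^2e^\phi\,dA.
\]
Integrate in time, and let $h\downarrow0$ and then $n\to\infty$. The set $\{d\le L\}$ has area at most $\pi L^2$, so \eqref{eq:gauss} allows dominated convergence. We get
\[
\int U^2\chi^2e^\phi\,dA\,\Big|_{t=t_*+\beta}\le4\pi\beta L^2\exp\Big(2C_1L^2-\frac{(L-1)^2}{8\beta}\Big).
\]
If $16C_1\beta<1$, letting $L\to\infty$ yields $U(\cdot,t_*+\beta)\equiv0$. This contradicts the choice of $t_*$.

\subsubsection{Step 2: $\zeta\in E$}
Choose $\tau<T$ with $\int_0^\tau U(z_0,r)\,dr>0$, and a new $\eta>0$ with $\tau':=\tau+8\eta<T$. Choose $0<\delta_0\le\min\{1,\delta(z_0)/3\}$ with $M\delta_0^2\le\eta$. By Step 1 and \eqref{eq:koebe}, the set $\mathcal J:=\{j\ge3:\delta(w_j)\le\delta_0\}$ is infinite.

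Let $j\in\mathcal J$. Apply Lemma \ref{lem:gate} to $z_0,w_j,y_n$ and let $n\to\infty$. This gives
\[
\int_0^\tau U(z_0,r)\,dr\le C\big(H(z_0,w_j)*U(w_j,\cdot)\big)(\tau+2\eta).
\]
Applying Lemma \ref{lem:lower} to each factor, we find, for all $z\in\Omega$,
\[
v_{w_j}(z)^2\int_0^\tau U(z_0,r)\,dr\le C\big(H(z_0,z)*U(z,\cdot)\big)(\tau').
\]
The right side does not depend on $j$. Its integral over $\Omega$ is at most $C\tau'^2U(z_0,\tau')$, because $P_{r'}U(\cdot,r)\le U(\cdot,r+r')$. Therefore
\begin{equation}\label{eq:L2}
\sup_{j\in\mathcal J}v_{w_j}\in L^2(\Omega).
\end{equation}
The discs $B_{w_j}$ have bounded overlap, and $v_{w_j}=1$ on $B_{w_j}$. Hence $\sum_{j\in\mathcal J}\delta(w_j)^2<\infty$. Since $\delta(w_{j+1})\le e^4\delta(w_j)$, we have $j+1\in\mathcal J$ for all large $j\in\mathcal J$. So $\mathcal J$ contains every $j\ge j_0$, for some $j_0$.

Put $\Psi(z):=\sup_{j\ge j_0}H_{2\eta}(w_j,z)$. Then $\Psi\in L^2$, by \eqref{eq:L2}, Lemma \ref{lem:lower} and the bound $\int_{B_w}G(w,\cdot)^2\le C\delta(w)^2$. Given $z$, let $i:=\max\{j_0,\lfloor s(z)\rfloor\}$. If $j\ge j_0$ and $|j-i|\ge3$, then Lemma \ref{lem:carl}(2) gives
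\[
H_\eta(w_j,z)\le Ce^{-2|j-i|}H_{2\eta}(w_i,z).
\]
Consequently $\sum_{j\ge j_0}H_\eta(w_j,z)^2\le C\Psi(z)^2$. By Lemma \ref{lem:res}, $\sum m(w_j)<\infty$, and $\zeta\in E$ by \eqref{eq:m}.

\subsubsection{Step 3: the harmonic majorant}
Given $t<T$, take $\eta>0$ with $t+4\eta<T$, and let $i$ be as in Proposition \ref{prop:fast}. For large $l$, by \eqref{eq:thin} and Lemma \ref{lem:lower},
\[
U(w_i,t+4\eta)\ge cH_\eta(w_i,w_l)U(w_l,t+\eta)\ge ce^{-2(l-i)}U(w_l,t+\eta).
\]
Given $z$, take also $l\ge s(z)+3$. Lemma \ref{lem:carl}(2), in the limit $n\to\infty$, and \eqref{eq:strip} give
\[
U(z,t)\le Ce^{-2l}K_\zeta(z)U(w_l,t+\eta)\le Ce^{-2i}U(w_i,t+4\eta)K_\zeta(z).
\]
This proves Theorem \ref{thm:limit}.\qed

\section{Quasi-geodesics in channels}\label{sec:qg}

Throughout this section $\Omega$ is starlike at infinity.

\subsection{The midline of a channel}
Call a channel {\sl thin} if $|J_t|\to0$. Fix a thin channel and write $J_t=(a(t),b(t))$. After increasing $t_0$ and translating, we may assume that $|J_{t_0}|\le1$ and $a(t)\le0\le b(t)$. We refer to $-\Im z$ as the {\sl depth} of $z$.

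The vertical half-lines below the endpoints of the crosscut $\Gamma_t:=J_t-it$ lie outside $\Omega$. So $\Gamma_t$ cuts off the domain
\[
D_t:=\{z\in\Omega:\Re z\in J_t,\ \Im z<-t\},
\]
on which $\delta\le|J_t|/2$. The crosscuts $\Gamma_{t_0+n}$ form a null chain. By the prime end theorem, the sets $f^{-1}(D_t)$ form a neighborhood base in $\D$ of a point $\zeta\in\partial\D$, which we call the {\sl end} of the channel. In particular $f(z)\to\infty$ as $z\to\zeta$.

We adapt the construction of \cite{BCDGZ}, where the curve runs upwards; see \cite{Za} for backward orbits. Put
\[
\delta^+(t):=\inf_{h\ge0}\big(h+b(t+h)\big),\qquad\delta^-(t):=\inf_{h\ge0}\big(h-a(t+h)\big),\qquad\omega:=\delta^++\delta^-,
\]
and
\[
\sigma(t):=\frac{\delta^+(t)-\delta^-(t)}2-it,\qquad t\ge t_0+1.
\]
The functions $\delta^\pm$ are nonincreasing and $1$-Lipschitz. Directly from the definitions,
\begin{equation}\label{eq:omega}
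|J_{t+1}|\le\omega(t)\le|J_t|,\qquad|J_{t+2\omega(t)}|\le2\omega(t).
\end{equation}
The region between the graphs of $-\delta^-$ and $\delta^+$ lies in $\Omega$, whereas the endpoints of $\Gamma_{t+2\omega(t)}$ do not. Hence
\begin{equation}\label{eq:dsigma}
\omega(t)/3\le\delta(\sigma(t))\le5\omega(t).
\end{equation}

\begin{theorem}\label{thm:qg}
The curve $\sigma$ is a quasi-geodesic ray ending at $\zeta$.
\end{theorem}

\begin{proof}
By \eqref{eq:koebe} and \eqref{eq:dsigma}, $\sigma$ has infinite hyperbolic length, and $\sigma|_{[s,t]}$ has hyperbolic length at most $5\int_s^tdr/\omega$. Put $\ell:=k(\sigma(s),\sigma(t))$ and $\tau_0:=s$. Let $\tau_{n+1}$ be the smaller of $\tau_n+6\omega(\tau_n)$ and the first time at which $\omega=\omega(\tau_n)/2$. Each step contributes at most $12$ to $\int dr/\omega$. We count the steps contained in $[s,t]$.

By \eqref{eq:dsigma} and \eqref{eq:koebe}, the number of steps in which $\omega$ is halved is at most $\log_2(\omega(s)/\omega(t))\le6\ell+4$.

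In any other step, $\tau_{n+1}=\tau_n+6\omega(\tau_n)$. The geodesic from $\sigma(s)$ to $\sigma(t)$ must enter $D_{\tau_n+2\omega(\tau_n)}$ and descend inside it to depth $\tau_{n+1}$. In that domain $\delta\le\omega(\tau_n)$ by \eqref{eq:omega}, so the descent has hyperbolic length at least $1$. Different steps involve disjoint ranges of depth. Hence there are at most $\ell$ such steps.

Altogether, $\sigma|_{[s,t]}$ has hyperbolic length at most $60(7\ell+5)$. Finally, $\sigma$ ends at $\zeta$ because $\sigma(t)\in D_r$ for $t>r$.
\end{proof}

\begin{proposition}\label{prop:area}
The end of a thin channel belongs to $E$ if and only if the channel has finite area.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:qg} and \eqref{eq:shadow}, we have to decide whether $I(\sigma)<\infty$. The points $\sigma(t)+x$ with $x$ real and $|x|\le\omega(t)/6$ are within hyperbolic distance $1$ of $\sigma$, and $V\ge c$ at them. So $I(\sigma)\ge c\int_{t_0+1}^\infty\omega$. By \eqref{eq:omega}, this is infinite if the area is.

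Suppose that the area is finite. We split $\Omega$ into three parts. On $\Omega\setminus D_{t_0}$ the coordinate $s$ is bounded above. By \eqref{eq:strip} and shadowing, this part contributes at most a multiple of $m(z_0)$ to $I(\sigma)$. The set $\bigcup_{t>t_0}\Gamma_t$ contributes at most its area.

Any remaining point has the form $z=x-ir\in D_{t_0}$, with $r\ge t(x):=\sup\{t:x\in J_t\}$. If $t(x)<t<r$, then $z\notin D_t$, so every path from $z$ to $\sigma$ must rise to depth $t$. Until it does, it stays in $D_{t_0}$, where $\delta\le1/2$. Thus $k(z,\sigma)\ge(r-t(x))/2$. Integrating in $r$ and then in $x$, we see that these points contribute at most $1/2$.
\end{proof}

\subsection{The points of $E$ at infinity}

\begin{proposition}\label{prop:ends}
If $\zeta\in E$ and $\gamma_\zeta$ tends to $\infty$, then $\zeta$ is the end of a thin channel.
\end{proposition}

\begin{proof}
Put $\Delta_r:=B(\gamma(r),M\delta(\gamma(r)))$. By \eqref{eq:thin}, the radii of these discs tend to $0$. By Lemma \ref{lem:hit}, every curve crossing the band $\{r\le s\le r+1\}$ meets $\Delta_r$.

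On the upward half-line from $z_0$ we have $\delta\ge\delta(z_0)$. So it misses $\Delta_r$ for large $r$, and $s$ is bounded above on it, say by $s_1$. For any $z\in\Omega$ we have $k(z+it,z_0+it)\le k(z,z_0)$. Hence $f^{-1}(z+it)-f^{-1}(z_0+it)\to0$, and $\limsup_{t\to\infty}s(z+it)\le s_1$. It follows that
\begin{equation}\label{eq:up}
\text{if $r>s_1$ and $s(z)\ge r+1$, then the upward half-line from $z$ meets $\Delta_r$.}
\end{equation}
In particular $\Re\gamma$ is bounded and $\Im\gamma$ is bounded above. Therefore $\Im\gamma\to-\infty$.

For each $t$, a tail of $\gamma$ lies below depth $t$, and its real parts belong to a single component $J_t$ of $\{x:x-it\in\Omega\}$. These intervals form a channel. For large $t$, the last point of $\gamma$ at depth $t$ lies on $\Gamma_t=J_t-it$, and its parameter tends to $\infty$ with $t$.

Fix $r>s_1$. For large $t$, the set $\Gamma_t$ misses $\Delta_{r+1}$ and contains a point where $s\ge r+2$. So $s\ge r+1$ on $\Gamma_t$, and \eqref{eq:up} gives $|J_t|\le\operatorname{diam}\Delta_r$. Since $r$ is arbitrary, the channel is thin. Its end is $\zeta$, because each $D_t$ contains a tail of $\gamma$.
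\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{sec:proof}

\subsection{Proof of Theorem \ref{main1}}
The function $P_tK_\zeta$ is nonincreasing in $t$ and tends to $K_\zeta$ locally uniformly as $t\downarrow0$. So $Q_\zeta(\cdot,t):=K_\zeta-P_tK_\zeta$, extended by $0$ to $t\le0$, is a temperature on $\Omega\times\R$. The same is true of $q_\zeta=\partial_tQ_\zeta\ge0$.

\begin{lemma}\label{lem:major}
Let $u$ be a nonnegative temperature on $\Omega\times(-\infty,T)$ vanishing for $t\le0$. Suppose that $U(\cdot,t):=\int_0^tu(\cdot,r)\,dr\le C_tK_\zeta$ for every $t<T$. Then
\[
u(z,t)=\int_{[0,T)}q_\zeta(z,t-r)\,d\alpha(r)
\]
for a locally finite positive measure $d\alpha$ on $[0,T)$.
\end{lemma}

\begin{proof}
We have $\Delta U=u\ge0$. Since $K_\zeta$ is a minimal harmonic function, the least harmonic majorant of $U(\cdot,r)$ is $\alpha(r)K_\zeta$. The function $\alpha$ is nondecreasing and vanishes for $r\le0$.

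Let $P^\rho_t$ be the heat semigroup of $f(\rho\D)$, and let $h^\rho_r$ be the harmonic function in that domain with boundary values $U(\cdot,r)$. Then
\[
\int_0^tU(\cdot,r)\,dr=\int_0^t\big(h_r^\rho-P^\rho_{t-r}h_r^\rho\big)\,dr,
\]
because the two sides are temperatures with the same initial and boundary values, bounded on compact time intervals. As $\rho\uparrow1$, $h^\rho_r$ increases to $\alpha(r)K_\zeta$. By monotone convergence, applied to each term, the right side tends to $\int_0^t\alpha(r)Q_\zeta(\cdot,t-r)\,dr$. Now differentiate twice in $t$.
\end{proof}

\begin{lemma}\label{lem:q}
\begin{enumerate}
\item If $\zeta\in E$, then $q_\zeta\not\equiv0$.
\item If $q_\zeta\not\equiv0$, then $q_\zeta>0$ for $t>0$, and $q_\zeta(z,t-r)$ is minimal for every $r\in[0,T)$.
\item Distinct pairs $(\zeta,r)$ as in {\rm(2)} give nonproportional temperatures.
\end{enumerate}
\end{lemma}

\begin{proof}
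(1) We have $G(\cdot,w_l)/G(z_0,w_l)\to K_\zeta$ and $P_1G(\cdot,w_l)=(G-H_1)(\cdot,w_l)$. By Fatou's lemma and Proposition \ref{prop:fast}, $P_1K_\zeta(w_i)\le K_\zeta(w_i)/2$ for some $i$.

(2) If $q_\zeta(z,t)=0$ for some $t>0$, then $q_\zeta$ vanishes up to time $t$. So $P_tK_\zeta=K_\zeta$, and iteration gives $q_\zeta\equiv0$.

Now let $q_\zeta(z,t-r)=u_1+u_2$, with $u_1,u_2$ nonnegative temperatures. Extended by zero, both satisfy the hypotheses of Lemma \ref{lem:major}. Let $d\alpha_1,d\alpha_2$ be their measures. Then $d\alpha_1+d\alpha_2$ and the unit mass at $r$ have the same convolution with $q_\zeta(z_0,\cdot)$ on $(0,T)$. By Titchmarsh's convolution theorem, they coincide on $[0,T)$. So $u_1$ is a multiple of $q_\zeta(z,t-r)$.

(3) The number $r$ is the last time at which the temperature vanishes. Suppose that $q_\zeta$ and $q_{\zeta'}$ are proportional for small times. Then, for small $t>0$, the positive subharmonic function $Q_\zeta(\cdot,t)$ is at most a multiple of $\min\{K_\zeta,K_{\zeta'}\}$. By the maximum principle, $\zeta=\zeta'$.
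\end{proof}

The kernels $p_t(\cdot,y)$ are minimal, as is well known. Indeed, if $p_t(\cdot,y)=u_1+u_2$, then $u_1(\cdot,t)=P_{t-r}u_1(\cdot,r)$, since equality holds for the sum. Letting $r\downarrow0$ shows that $u_1$ is a multiple of $p_t(\cdot,y)$. Their initial values distinguish these kernels from one another and from the functions in Lemma \ref{lem:q}.

Conversely, let $u$ be minimal, and write $u=\lim c_np_{t-t_n}(\cdot,y_n)$ by Theorem \ref{thm:martin}(1). After passing to a subsequence, either $y_n\to y\in\Omega$ or $f^{-1}(y_n)\to\zeta\in\partial\D$.

In the first case $t_n\to0$, because $u\not\equiv0$. Then $u$ is a multiple of $p_t(\cdot,y)$.

In the second case, Harnack's inequality shows that the convergence is locally uniform on $\Omega\times(-\infty,T)$. By Theorem \ref{thm:limit} and Lemma \ref{lem:major}, we have $\zeta\in E$ and $u=\int q_\zeta(\cdot,t-r)\,d\alpha(r)$. If $d\alpha$ charged both $[0,r_0)$ and $[r_0,T)$, its restriction to the second interval would give a temperature below $u$ and not proportional to it. So $d\alpha$ is a point mass.

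This proves that the list of minimal temperatures is complete. The set $E$ is Borel, since $\zeta\mapsto I(\gamma_\zeta)$ is lower semicontinuous. The representation \eqref{eq:rep} and its uniqueness now follow from Theorem \ref{thm:martin}(2).\qed

\subsection{Proof of Theorem \ref{main2}}
By \eqref{eq:shadow}, condition (1) means that $\zeta\in E$. It implies (2) by Lemma \ref{lem:q}(1). If (2) holds, then $q_\zeta$ is minimal and has zero initial values. So $\zeta\in E$, by Theorem \ref{main1} and Lemma \ref{lem:q}(3).

Clearly (3) implies (2). Conversely, $\lim_{t\to\infty}P_tK_\zeta$ is invariant under $(P_t)$, hence harmonic, hence equal to $\lambda K_\zeta$ for some $\lambda\ge0$. Invariance gives $\lambda Q_\zeta\equiv0$. Thus (2) forces $\lambda=0$.\qed

\subsection{Proof of Theorem \ref{main3}}

\begin{lemma}\label{lem:uniq}
\begin{enumerate}
\item If $\zeta\in E$ and $f(z)\to\infty$ as $z\to\zeta$, then the uniqueness property fails.
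\item If the uniqueness property fails, then $\gamma_\zeta$ tends to $\infty$ for some $\zeta\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The temperature $Q_\zeta$ is not identically zero and has zero initial values. It is at most $K_\zeta$, which tends to $0$ at every finite boundary point.

(2) Let $u\not\equiv0$ be nonnegative with zero initial and boundary values. In \eqref{eq:rep} we have $\mu=0$, so $\nu\ne0$. The measure $\nu$ is $\sigma$-finite, because the kernels $q_\zeta$ are positive. Choose a compact set $Z\subset E\times[0,T)$ with $0<\nu(Z)<\infty$, and a time $t<T$ exceeding all times in $Z$. The function
\[
W:=\int_ZQ_\zeta(\cdot,t-r)\,d\nu(\zeta,r)
\]
is positive, continuous and subharmonic in $\Omega$, and $W\le\int_0^tu(\cdot,r)\,dr$. Extended by zero, it is therefore a nonconstant subharmonic function in $\C$. Such a function tends to $+\infty$ along some path to $\infty$ \cite{Fu}.

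A tail of this path lies in $\Omega$. Its preimage ends at a point $\zeta\in\partial\D$, at which $f$ has radial limit $\infty$ \cite[Proposition 2.14 and Corollary 2.17]{Po}. Now $W\circ f$ is at most the Poisson integral of a finite measure carried by the projection of $Z$ to $\partial\D$. So it tends to $0$ at all other points of $\partial\D$. Hence $\zeta$ belongs to that projection, and $\zeta\in E$.
\end{proof}

If the boundary is locally connected, then $f$ extends continuously to $\overline\D$, with values in the sphere. So part (1) of Theorem \ref{main3} follows from Lemma \ref{lem:uniq}.

Let $\Omega$ be starlike at infinity. A channel of finite area is thin. Its end lies in $E$ by Proposition \ref{prop:area}, and uniqueness fails by Lemma \ref{lem:uniq}(1). Conversely, suppose that uniqueness fails. Lemma \ref{lem:uniq}(2) and Proposition \ref{prop:ends} give a thin channel whose end lies in $E$. By Proposition \ref{prop:area}, its area is finite.\qed

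\end{document}
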